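\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\U{{\rm U}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\tL{\widetilde{L}}

\begin{document}

\title{Hamiltonian stability of the Lagrangian orbits of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lagrangian orbit of a compact simple Lie group in
$\C\P^n$ is Hamiltonian stable, and that this fails for semisimple groups.
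This settles a conjecture of Petrecca and Podest\`a. We also show that the
homogeneous minimal Lagrangian submanifolds of $\C\P^n$ are all Hamiltonian
stable exactly when $n\le 7$, and that for every $n\geq3$ there is a
Hamiltonian stable minimal Lagrangian submanifold which is not homogeneous.
\end{abstract}
\maketitle

\section*{Introduction}

We study how far the Hamiltonian stability of the Lagrangian $\SU(2)$-orbit
of $\C\P^3$ extends to other groups and other dimensions.

All submanifolds will be compact, connected and embedded. A minimal
Lagrangian submanifold $L$ of a K\"ahler manifold is {\em Hamiltonian
stable}, or simply {\em stable}, if its volume has non-negative second
variation along every normal field $\xi$ for which $\omega(\xi,\cdot)|_L$ is
exact. Let $\lambda_1(L)$ be the least positive eigenvalue of the Laplacian
$\Delta\geq 0$ on functions. We use the following criterion from \cite{O}.

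\medskip
{\bf Theorem} [Oh] {\em In a K\"ahler--Einstein manifold with Einstein
constant $\kappa$, a minimal Lagrangian submanifold $L$ is stable precisely
when $\lambda_1(L)\geq\kappa$.}
\medskip

We give $\C\P^n$ holomorphic sectional curvature $4$, so that
$\kappa=2(n+1)$. Here $\lambda_1(L)\le\kappa$ always holds, by Ono
\cite{Ono}.

Amarzaya and Ohnita \cite{AO} proved the stability of the irreducible
examples with parallel second fundamental form, and asked whether stability
forces the second fundamental form to be parallel. Bedulli and Gori
\cite{BG1}, and independently Ohnita \cite{Ohn}, answered this by showing
that Chiang's $\SU(2)$-orbit in $\C\P^3$ \cite{Ch} is stable. In \cite{BG2}
Bedulli and Gori showed that Lagrangian orbits of compact semisimple groups
are minimal, and classified those of simple groups. Petrecca and Podest\`a
\cite{PP} found a second non-parallel stable orbit, in $\C\P^5$. They
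conjectured that every Lagrangian orbit of a compact ``(semi)simple'' group
in $\C\P^n$ is stable. We decide both readings of the conjecture.

\begin{theorem}\label{simple}
Every Lagrangian orbit of a compact simple Lie group acting isometrically on
$\C\P^n$ is Hamiltonian stable. On the other hand, for $m\geq7$ the
semisimple group $\SO(m)\times\SU(2)$ has a Lagrangian orbit in
$\P(\C^m\otimes\C^2)$ which is not Hamiltonian stable.
\end{theorem}

Call $L$ {\em homogeneous} if it is an orbit of a compact connected group of
isometries of $\C\P^n$. With no hypothesis on the group, we find the exact
range of dimensions in which homogeneity implies stability.

\begin{theorem}\label{seven}
The homogeneous minimal Lagrangian submanifolds of $\C\P^n$ are all
Hamiltonian stable if and only if $n\le7$.
\end{theorem}

Our unstable examples for $n\geq8$ even have parallel second fundamental
form. The result of \cite{AO} is quoted in \cite{BG1,PP} for all parallel
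minimal Lagrangian submanifolds, but it does not hold in that generality.
We use it only for the irreducible ones.

Finally we extend the theorem of \cite{BG1} to all higher dimensions, and
show that stability does not even imply homogeneity.

\begin{theorem}\label{all}
For every $n\geq3$, $\C\P^n$ contains two Hamiltonian stable minimal
Lagrangian submanifolds with non-parallel second fundamental form, of which
one is homogeneous and the other has non-constant scalar curvature.
\end{theorem}

We do not know whether a non-parallel stable surface exists in $\C\P^2$;
Urbano \cite{U} has excluded those of small genus. For lower bounds on the
Hamiltonian index of minimal Lagrangian submanifolds of Delaunay type, see
Li and Zhang \cite{LZ}.

As in \cite{BG1,PP}, we express the Laplacian of an orbit through Casimir
operators, following \cite{H,MU}. We add two tools: an estimate of these
operators on tensors, two indices at a time, and a lemma which carries
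stability from Grassmannians to projective space.

\section{Minimal Lagrangian orbits and their Laplacian}

\paragraph{\bf The preimage in $\C^N$}
Put $N=n+1$ and $V=\C^N$. For a Lagrangian $L\subset\P(V)$, let $\tL$ be its
preimage in the sphere $|z|^2=N$; if $N=1$ this is the unit circle. Then
$\tL$ is Lagrangian in $V$. Locally it is the Riemannian product of a line
and of $L$, with the metric of $L$ multiplied by $N$. By Takahashi's theorem,
$L$ is minimal if and only if $\Delta z=z$ on $\tL$. An orthonormal basis of
$T_z\tL$ is a unitary basis of $V$, so for minimal $L$ we get
\begin{equation}\label{quad}
\Delta(z_a\bar z_b-\delta_{ab})=2(z_a\bar z_b-\delta_{ab}).
\end{equation}

A function on $\tL$ has {\em degree} $d$ if
$\varphi(e^{it}z)=e^{idt}\varphi(z)$. Eigenvalues in degree $d$ are at least
$d^2/N$, and $L$ is stable if and only if $\tL$ has no eigenvalue in $(0,2)$
in degree $0$.

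If $L_1$ and $L_2$ are minimal, then $\tL_1\times\tL_2$ is the preimage of a
minimal Lagrangian submanifold, which we call their {\em product} (see
\cite{CLU}). Its eigenfunctions are spanned by products of eigenfunctions of
opposite degrees on $\tL_1$ and $\tL_2$.

The next lemma is a variant of the uniqueness statement of \cite{BG2}.

\begin{lemma}\label{unique}
Let $L$ be a minimal Lagrangian orbit of a compact connected group
$K\subset\U(N)$. Then
\begin{equation}\label{moment}
\tL=\{z:\ |z|^2=N,\ \langle Xz,z\rangle=\tr X\ \text{ for all }X\in\fk\},
\end{equation}
and $L$ is the only $K$-invariant minimal Lagrangian submanifold.
\end{lemma}

\begin{proof}
Up to a factor, the functions $\langle Xz,z\rangle-\tr X$ are the components
of a moment map $\Psi$ on $\P(V)$. They are constant on any invariant
Lagrangian submanifold, and by \eqref{quad} they vanish on a minimal one.
Along $L$ the map $\Psi$ has rank $\dim L=n$, so $L$ is open and closed in
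$\Psi^{-1}(0)$. This set is connected \cite{Ki}.
\end{proof}

\paragraph{\bf Casimir operators}
The functions on an orbit of $K$ are spanned by the matrix coefficients
$k\mapsto\langle ke,e'\rangle$, where $e,e'$ lie in an irreducible module
$E$ and $e$ is fixed by the isotropy group. On these vectors $e$ the
Laplacian has quadratic form $\sum|Y_je|^2$, where the $Y_j\in\fk$ induce an
orthonormal basis of the tangent space \cite{H,MU}. For a minimal Lagrangian
orbit $K[v]$, formula \eqref{quad} has the following consequence.
\begin{itemize}
\item[$(*)$] An eigenvector $e\in E$ with eigenvalue in $(0,\kappa)$ is
orthogonal to the image of $v\otimes v^*$ under every $K$-map $\End V\to E$.
\end{itemize}

Given an invariant inner product on $\fk$ and a subspace $\fm$, put
$C_\fm=-\sum X^2$, summed over an orthonormal basis of $\fm$. On $E$ the
operator $C=C_\fk$ is a scalar. If $\delta$ is half the sum of the positive
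roots, then
\begin{equation}\label{weight}
C\geq(w,w+2\delta)\quad\text{for every weight $w$ of $E$},
\end{equation}
with equality for the highest weight $\mu$. On $\mathfrak u(m)$ we use
$\tr X^*Y$, so that
\begin{equation}\label{casU}
C=\sum_a\mu_a^2+\sum_{a<b}(\mu_a-\mu_b).
\end{equation}
The representations of $\SU(m)$ with trivial central character are those
with $\sum\mu_a=0$, and for them \eqref{casU} is also the Casimir of
$\mathfrak{su}(m)$.

\medskip
\paragraph{\bf The symmetric orbits}
By these we mean $\R\P^n$ and the Lagrangian orbits of $\SU(r)$ in
$\P(S^2\C^r)$ and $\P(\C^r\otimes\C^r)$, of $\SU(2r)$ in
$\P(\Lambda^2\C^{2r})$, and of $E_6$ in $\C\P^{26}$. They are stable by
\cite{AO}. Indeed $\tL$ is then a symmetric space of rank $r$, with roots of
type $A_{r-1}$ and some multiplicity $a$, and $N=r+ar(r-1)/2$. Its
eigenvalues are
\[
\frac rN\Big(\sum m_j^2+\frac a2\sum_{i<j}(m_i-m_j)\Big),
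\qquad m_1\geq\dots\geq m_r\ \text{ integers},
\]
in degree $\sum m_j$. The least positive one in degree $0$ is $2$.

\section{The orbits of simple groups and their first eigenvalue}

In this section we prove the first assertion of Theorem \ref{simple}.

\medskip
\paragraph{\bf The list of orbits}
By \cite{BG2}, a compact simple group $K$ has a Lagrangian orbit in $\P(V)$
only in the following cases, up to coverings and automorphisms of $K$.
\begin{itemize}
\item[(a)] $\SO(m)$ on $\C^m$; $G_2$ on $\C^7$; $\Spin(7)$ and $\Spin(9)$ on
spinors; $\SU(m)$ on $\C^m\oplus\C^{m*}$; $\Sp(m)$ on $\C^{2m}\oplus\C^{2m}$.
\item[(b)] $\SU(m)$ on $S^2\C^m$ or on $m$ copies of $\C^m$; $\SU(2m)$ or its
subgroup $\SU(2m-1)$ on $\Lambda^2\C^{2m}$; $E_6$ on $\C^{27}$.
\item[(c)] $\SU(2)$ on $S^3\C^2$.
\item[(d)] $\Sp(3)$ on $\Lambda^3_0\C^6$; $\SU(6)$ on $\Lambda^3\C^6$;
$\Spin(12)$ or its subgroup $\Spin(11)$ on $\C^{32}$; $E_7$ on $\C^{56}$.
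\item[(e)] $\SU(7)$ on $\Lambda^3\C^7$; $\Spin(10)$ on two copies of a
half-spin module; $\Spin(14)$ on a half-spin module.
\item[(f)] $\SU(8)$ on $\Lambda^3\C^8$.
\end{itemize}
By Lemma \ref{unique}, the orbit is $\R\P^n$ for the real representations
(a), it is symmetric in (b), and $\Spin(11)$ has the same orbit as
$\Spin(12)$. Case (c) is the theorem of \cite{BG1,Ohn}.

In the remaining cases we work on $L=K[v]$ itself and prove
$\lambda_1(L)\geq2N$. We take a unit vector $v$ with $\fk v\perp v$. Then
$[v]\in L$ by Lemma \ref{unique}, and the metric is $X\mapsto|Xv|^2$. The
module $E$ will be non-trivial, and it has trivial central character because
the centre of $K$ acts trivially on $\P(V)$.

\medskip
\paragraph{\bf The groups $\Sp(3)$, $\SU(6)$, $\Spin(12)$ and $E_7$}
Let $a=1,2,4,8$ respectively and $q=3a+3$, so that $N=2q+2$. There is
$Z\in i\fk$ with eigenvalues $3,1,-1,-3$ on $V$, of multiplicities
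$1,q,q,1$. Its centralizer $K_Z$ defines a Hermitian symmetric space $K/K_Z$
of complex dimension $q$. The restricted roots are of type $C_3$, with
multiplicity $a$ for the short roots and $1$ for the long ones. Write
$\fk=\fh\oplus\R iZ\oplus\fp$, where $\fh$ is the semisimple part of $\fk_Z$.

Take $v=(v_++v_-)/\sqrt2$, where $v_\pm$ are unit vectors with
$Zv_\pm=\pm3v_\pm$. Then $\fh v=0$ and $|Zv|^2=9$. The isotropy group of
$[v]$ contains $\exp(\pi iZ/3)$. It also contains an element sending $Z$ to
$-Z$, namely a representative of the longest Weyl element multiplied by a
suitable $\exp(itZ)$.

Give the long roots squared length $2$. Let $E_\alpha$ be the unit root
vectors of $\fp^\C$ with $\alpha(Z)>0$. Then
\[
C_\fp=\sum(E_\alpha E_\alpha^*+E_\alpha^*E_\alpha),\qquad
\sum[E_\alpha,E_\alpha^*]=\frac q3Z .
\]
Hence $C_\fp\geq\frac q3|Z|$ in every module, with equality on $v_\pm$. The
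metric on $\fp$ is $K_Z$-invariant, and its trace is
$\langle C_\fp v,v\rangle=q=\frac12\dim\fp$. Also $\fp v\perp Zv$. Therefore
\[
\Delta=\tfrac19Z^2+2C_\fp .
\]

Decompose a fixed vector $e$ into eigenvectors of $Z$. The eigenvalues are
multiples of $6$. On the components with non-zero eigenvalue,
$\Delta\geq4+4q=2N$. The remaining component is fixed by $K_Z$. If it is
non-zero, the Cartan--Helgason theorem \cite{H} shows that on it
\[
\Delta=2C=4\sum_{j=1}^3m_j\big(m_j+1+a(3-j)\big)
\]
for some integers $m_1\geq m_2\geq m_3\geq0$. The triple $(1,0,0)$ is the
adjoint module, with the vector $Z$. It does not occur, since the isotropy
group reverses $Z$. The triple $(1,1,0)$ gives $12a+16=2N$, and all other
non-zero triples give more.

\medskip
\paragraph{\bf The groups $\SU(7)$, $\Spin(10)$ and $\Spin(14)$}
Since $\SO(7)/G_2=\R\P^7$, the $\SO(7)$-modules with a $G_2$-fixed vector
have highest weight $(t,t,t)$, with $t\geq0$ an integer.

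For $\SU(7)$ let $v$ be the $G_2$-invariant three-form, and put
$S=C_{\mathfrak{so}(7)}$. The complement of $\mathfrak g_2$ is the sum of two
irreducible modules, one of dimension $7$ inside $\mathfrak{so}(7)$ and one
of dimension $27$. On $V$ we have $S=6$ and $C=96/7$. So unit vectors of the
two modules have $|Xv|^2=6/7$ and $2/7$, and
\[
\Delta=\tfrac76(3C-2S).
\]
We need $3C-2S\geq60$. On the type $(t,t,t)$ we have $2S=3t(t+3)$. Moreover
$E$ then has a weight with $w_i-w_{8-i}=t$ for $i\le3$, so
$C\geq\frac32t^2+12t$ by \eqref{weight}. Thus $3C-2S\geq\frac32t^2+27t$,
which suffices for $t\geq2$. The adjoint module has no $G_2$-fixed vector,
and every other $E$ has $C\geq24$. For $t\le1$ this gives $3C-2S\geq72-12$.

On $\mathfrak{so}(m)$ we now take the standard rotation generators as
orthonormal, so that $C=\sum\mu_i(\mu_i+m-2i)$. On spinors each generator has
square $-1/4$. Let $\psi\in\C^8$ be the $G_2$-fixed spinor of $\Spin(7)$.

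For $\Spin(14)$ we have $V=\C^8\otimes\C^8$ under $\Spin(7)\times\Spin(7)$.
Take $v=\psi\otimes\psi$ and $S=C_{\mathfrak{so}(7)\oplus\mathfrak{so}(7)}$.
For $\Spin(10)$ we have $V=\C^8\otimes\C^2\otimes\C^2$ under
$\Spin(7)\times\Spin(3)\times\SU(2)$, where the last factor commutes with
$K$. Take $v=\psi\otimes\epsilon$, with $\epsilon$ fixed by the diagonal
$\SU(2)$, and $S=C_{\mathfrak{so}(7)}$.

The vector $v$ is fixed by $G_2\times G_2$, respectively by
$G_2\times\SU(2)$. Under this group the tangent space splits into
inequivalent irreducible modules of dimensions $7,7,49$, respectively
$7,3,21$. Unit vectors have $|Xv|^2=\frac17\cdot\frac{21}4=\frac34$ in the
modules of dimension $7$, and $|Xv|^2=\frac14$ in the others. In both cases
\[
\Delta=\tfrac43(3C-2S).
\]

For $\Spin(10)$ we need $3C-2S\geq48$. Here $S=3t(t+3)$, and
$C\geq3t^2+18t$ by \eqref{weight}, which suffices for $t\geq2$. If $E$ is
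$\Lambda^2\C^{10}$ or $S^2_0\C^{10}$, then $t=0$ and $C\geq16$. Every other
$E$ has $C\geq24$, which suffices for $t\le1$.

For $\Spin(14)$ we need $3C-2S\geq96$. Here $S=3t(t+3)+3t'(t'+3)$ with
$t\geq t'\geq 0$, and \eqref{weight} gives $C\geq3t^2+30t+3t'^2+12t'$. Hence
\[
3C-2S\geq3t^2+72t+3t'^2+18t'.
\]
This suffices unless $t\le1$ and $t'=0$, in which case $C\geq40$ suffices.
Only $\Lambda^2\C^{14}$ and $S^2_0\C^{14}$ have $C<40$. The first has no
vector fixed by $G_2\times G_2$, and the second has only the multiples of
${\rm diag}(I_7,-I_7)$. This vector is reversed by the rotation
$(x,y)\mapsto(-y,x)$ of $\R^7\oplus\R^7$. The rotation normalizes
$G_2\times G_2$, so it preserves the unique fixed line $\C v$ of that group.
Thus neither module occurs.

\medskip
\paragraph{\bf The induced metric on the $\SU(8)$-orbit}
Identify $\C^8$ with $\mathfrak{sl}(3,\C)$, let $H={\rm Ad}\,\SU(3)$, and let
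$v$ be the Cartan three-form. As a sum of real irreducible $H$-modules,
\[
\mathfrak{su}(8)=\fh\oplus\fm_{20}\oplus\fm_8\oplus\fm_{27},\qquad
\mathfrak{so}(8)=\fh\oplus\fm_{20}.
\]
Here $\fm_8$ consists of the maps $iT_y$, where $y$ is Hermitian and
traceless and $T_yx$ is the traceless part of $yx+xy$. Put
$S=C_{\mathfrak{so}(8)}$ and $D=C_{\fm_8}$. On $\C^8$ we have $S=7/2$ and
$D=C_\fh=1$. On every non-trivial irreducible $H$-module, $C_\fh\geq1$.

For a subspace $\fm$ let $\Omega_\fm=-\sum X\otimes X$, summed over an
orthonormal basis. The operators we need act on the summands of
$S^2\C^8=\mathbf1+\mathbf8_s+\mathbf{27}$ and
$\Lambda^2\C^8=\mathbf8_a+\mathbf{20}$ as follows.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{l|ccccc}
&\mathbf1&\mathbf8_s&\mathbf{27}&\mathbf8_a&\mathbf{20}\\ \hline
2\Omega_{\mathfrak{so}(8)}&-7&1&1&-1&-1\\
\Omega_\fh&-1&-\frac12&\frac13&-\frac12&0\\
\Omega_{\fm_8}&1&-\frac3{10}&\frac15&\frac12&-\frac25\\ \hline
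R_+=2\Omega_{\mathfrak{so}(8)}+3\Omega_\fh+5\Omega_{\fm_8}&-5&-2&3&0&-3\\
R_-=2\Omega_{\mathfrak{so}(8)}+3\Omega_\fh-5\Omega_{\fm_8}&-15&1&1&-5&1
\end{array}
\]
The first two rows come from the Casimir eigenvalues of $\SO(8)$ and
$\SU(3)$. In the third row, the entry for $\mathbf1$ is the value of $D$ on
$\C^8$. The entry for $\mathbf{27}$ is read off on $E_{13}\otimes E_{13}$:
for $y={\rm diag}(y_1,y_2,y_3)$ we have $T_yE_{13}=-y_2E_{13}$ and
$|T_y|^2=\frac{10}3|y|^2$. The other three entries follow from
\[
\tr\Omega_{\fm_8}=0,\qquad \tr(\Omega_{\fm_8}P)=8,\qquad
\tr(\Omega_{\fm_8}\Omega_\fh)=0,
\]
where $P$ exchanges the two factors. If $\Pi$ is the projection onto
$\mathbf{20}$, the table gives
\begin{equation}\label{pairs}
R_+\le\tfrac32(1+P)-3\Pi,\qquad R_-\le1 .
\end{equation}

In any two of its indices $v$ lies in $\mathbf8_a$. Hence
$Sv=\frac{15}2v$ and $Dv=6v$, while $C=\frac{135}8$ on $V$. So unit vectors
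of $\fm_{27},\fm_{20},\fm_8$ have $|Xv|^2=\frac18,\frac38,\frac68$, and
\[
\Delta=\tfrac43(6C_{\fm_{27}}+2S+D)=\tfrac43(6C-4S-5D).
\]

\paragraph{\bf The computation of $\lambda_1$ for the $\SU(8)$-orbit}
Here $\kappa=112$. Suppose that a unit fixed vector $e\in E$ has eigenvalue
$\frac43\eta$ with $\eta<84$, and put $s=\langle Se,e\rangle$. The first
expression for $\Delta$ gives
\begin{equation}\label{easy}
\eta\geq C+s .
\end{equation}

The positive entries of $\mu$ and the absolute values of its negative
entries form two partitions $\alpha,\beta$ of the same integer $p$. Together
they have at most $8$ rows. The adjoint module has no $H$-fixed vector, so
$p\geq2$. Let $c(\alpha)=\sum_{(i,j)\in\alpha}(j-i)$ be the content of
$\alpha$, and put $c=c(\alpha)+c(\beta)$. Then \eqref{casU} reads
$C=16p+2c$.

Realize $E$ in $(\C^8)^{\otimes p}\otimes(\C^{8*})^{\otimes p}$ by tensors
which are alternating in the indices of each column of $\alpha$ and of
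$\beta$. The sum of all transpositions of two indices of the same variance
acts on $E$ as $c$. Let $\nu$ be the sum of $\langle\Pi e,e\rangle$ over
these pairs of indices.

On $\Lambda^2\C^8$ we have $\Pi=1+2\Omega_\fh$. So on $\Lambda^\ell\C^8$ the
sum of $\Pi$ over all pairs equals
\begin{equation}\label{column}
C_\fh+\ell(\ell-3)/2 .
\end{equation}
There is no $H$-invariant in $\Lambda^4\C^8$, because $b_4(\SU(3))=0$. Thus a
column of length $4$ contributes at least $3$ to $\nu$, and a column of
length $5$ at least $5$.

Now expand $2S+3C_\fh+5D$ on the tensor product. Each index contributes
$15$. Each pair of indices of the same variance contributes $2R_+$. Each
pair of opposite variance contributes $2R_-$, since symmetric matrices change
sign on the dual. Using $C_\fh e=0$ and \eqref{pairs}, we find
\[
\langle(2S+5D)e,e\rangle\le30p+3\big(p(p-1)+c\big)-6\nu+2p^2 .
\]
The left side equals $6C-\eta-2s$, and therefore
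\begin{equation}\label{main}
\eta+2s\geq69p-5p^2+9c+6\nu .
\end{equation}

\smallskip
{\em The case $p\geq5$.} By \eqref{casU}, $C\geq p^2/2+8p$. So \eqref{easy}
excludes $p\geq8$. For the other values, \eqref{easy} and \eqref{main} give
\[
252>3\eta\geq101p-5p^2+13c+6\nu .
\]
$\bullet$ If $p=7$, the bound on $C$ gives $c\geq-15$, and the right side is
at least $267$.\\
$\bullet$ If $p=6$, the least contents of partitions with $1,\dots,6$ rows
are $15$, $3$, $-3$, $-5$, $-9$, $-15$. Hence $c\geq-12$, and the right side
is at least $270$.\\
$\bullet$ If $p=5$, a partition contributes to $13c+6\nu$ at least $-100$,
$-47$ or $-26$, according as it has five rows, four rows or fewer. The right
side is at least $380-126=254$.\\
Each of these is a contradiction.

\smallskip
{\em The case $p\le4$.} Put $b_i=\alpha_i+\beta_i$ for $i\le4$. The highest
weight $\tau$ of an $\SO(8)$-submodule of $E$ is the restriction of a weight
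of $E$. Hence $\sum_{i\le j}|\tau_i|\le\sum_{i\le j}b_i$ for each $j$, and
\[
2s\le\sum b_i(b_i+8-2i)=C+\sum(2\alpha_i\beta_i-b_i)\le C+\varepsilon,
\]
where $\varepsilon=\sum\alpha_i(\alpha_i-1)+\sum\beta_i(\beta_i-1)$. Now
\eqref{main} gives
\[
\eta\geq(53p-5p^2)+(7c+6\nu-\varepsilon).
\]
The next table lists the first term, and a lower bound for the contribution
of each partition to the second.
\[
\begin{array}{c|c|l}
p&53p-5p^2&\text{contribution of one partition}\\ \hline
2&86&(2):5,\quad(1^2):-7\\
3&114&(3):15,\quad(2,1):-2,\quad(1^3):-21\\
4&132&(4):30,\ \ (3,1):8,\ \ (2^2):-4,\ \ (2,1^2):-16,\ \ (1^4):-24
\end{array}
\]
We obtain $\eta\geq84$ unless $\alpha=\beta=(1^p)$ with $p=2$ or $3$. In
these two cases $\eta\geq72+6\nu$, and $e$ is an $H$-equivariant endomorphism
of $\Lambda^p\C^8$.

If $p=3$, then $(*)$ says that $e$ kills $\C v$, the only trivial summand.
So each column contributes at least $1$ to $\nu$, by \eqref{column}. If
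$p=2$, the contraction of $v\otimes v^*$ is a non-zero multiple of the
projection onto $\mathbf8_a$. By $(*)$, $e$ kills $\mathbf8_a$, and each
column contributes $1$. In both cases $\nu\geq2$, so $\eta\geq84$. This
contradiction proves the first assertion of Theorem \ref{simple}.

\section{Stable and unstable lifts from Grassmannians}

\paragraph{\bf The lift}
The construction below is a case of K\"ahler reduction (compare
\cite{D,Ka}). It underlies the castling transform used in \cite{PP}.

Let $V$ be the space of tuples $X=(X_i)$ of complex $l_i\times m_i$
matrices, with $m_i\le l_i$, and put $r_i=m_i/l_i$. The group
$U=\prod\U(m_i)$ acts freely on the right on $\Sigma=\{X_i^*X_i=l_iI\}$. The
quotient $M=\prod{\rm Gr}(m_i,l_i)$ is K\"ahler--Einstein with constant $2$.
The preimage in $\Sigma$ of a Lagrangian $L_0\subset M$ has the form $\tL$
for a Lagrangian $L\subset\P(V)$, which we call the {\em lift} of $L_0$.

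The map $\tL\to L_0$ is a Riemannian submersion with totally geodesic
fibres. On functions of $U$-type $\bigotimes\sigma_i$, the vertical Laplacian
is $\sum C(\sigma_i)/l_i$. A horizontal orthonormal basis $\{B\}$ of $T_X\tL$
is a unitary basis of $\{B:X_i^*B_i=0\}$, so
\begin{equation}\label{hor}
\sum_BB_i^*B_i=(l_i-m_i)I .
\end{equation}
A horizontal geodesic of $\Sigma$ with velocity $B$ has acceleration
$(-X_iB_i^*B_i/l_i)$. By \eqref{hor}, $X-\Delta X$ is then the horizontal
lift of the mean curvature vector of $L_0$. So $L$ is minimal if and only if
$L_0$ is.

\begin{lemma}\label{trick}
Let $L_0$ be minimal and stable. Let $\varphi\neq0$ be a function on $\tL$
with values in $m_i\times m_j$ matrices, traceless if $i=j$, such that
$\varphi(Xu)=u_i^{-1}\varphi(X)u_j$. If $\Delta\varphi=\lambda\varphi$ with
$0<\lambda<2$, then $\lambda\geq2(r_i+r_j)$. In particular $r_i+r_j<1$.
\end{lemma}

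\begin{proof}
The function $\Phi=X_i\varphi X_j^*$ descends to $L_0$, and
$|\Phi|^2=l_il_j|\varphi|^2$. It has mean zero, because by \eqref{quad} the
entries of $\varphi$ are orthogonal to all $z_a\bar z_b$. For horizontal $B$
the three terms of
\[
d\Phi(B)=B_i\varphi X_j^*+X_i\,d\varphi(B)X_j^*+X_i\varphi B_j^*
\]
are mutually orthogonal. The vertical eigenvalue of $\varphi$ is $r_i+r_j$.
By \eqref{hor}, the Rayleigh quotient of $\Phi$ is therefore
\[
(1-r_i)+(\lambda-r_i-r_j)+(1-r_j).
\]
This is at least $2$, since $L_0$ is stable.
\end{proof}

\begin{proposition}\label{lift}
The lift of a stable minimal Lagrangian submanifold of $M$ is stable when
$M$ is one of
\[
\C\P^{l-1}\times\C\P^0,\quad\C\P^1\times\C\P^1,\quad{\rm Gr}(2,3),\quad
{\rm Gr}(2,4),\quad{\rm Gr}(2,3)\times\C\P^1 .
\]
\end{proposition}

\begin{proof}
Take an eigenfunction of degree $0$ and irreducible $U$-type, with eigenvalue
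in $(0,2)$. Its type is non-trivial since $L_0$ is stable, and its vertical
eigenvalue is less than $2$. The character of degree $d$ of $\U(1)$ has
$C=d^2$. The module of degree $d$ and dimension $k+1$ of $\U(2)$ has
$C=\frac12(d^2+k(k+2))$, with $k\equiv d\pmod2$. This leaves only the
adjoint module of $\U(2)$ and the modules ${\rm Hom}(\C^{m_j},\C^{m_i})$ with
$i\ne j$. In each case $r_i+r_j\geq1$, contrary to Lemma \ref{trick}.
\end{proof}

The first case says that if $L$ is stable, then so is the product with
preimage $\tL\times S^1$. In particular,
\begin{equation}\label{degone}
\text{if $L$ is stable, the eigenvalues of $\tL$ in degree $\pm1$ are at
least $1$.}
\end{equation}

\paragraph{\bf The unstable orbits}
The lift $L$ of the real Grassmannian in ${\rm Gr}(2,m)$ is an orbit of
$\SO(m)\times\SU(2)$. Its preimage consists of the matrices $X=X_0u$, with
$X_0\in\Sigma$ real and $u\in\U(2)$. Horizontal curves can be written
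$X_0(t)u$, so $X^tX=m\,u^tu$ is constant along them. The function
$|(X^tX)_{11}|^2$ is non-constant and has degree $0$. It involves only the
$\U(2)$-types $(j,-j)$ with $j\le2$, for which $C\le12$. So $\tL$ has a
positive eigenvalue at most $12/m$ in degree $0$. This is less than $2$ for
$m\geq7$, and the proof of Theorem \ref{simple} is complete.

On the preimage $\{e^{it}x\}$ of $\R\P^{N-1}$, the function
$Q=\sum z_a^2=Ne^{2it}$ has eigenvalue $4/N$. The product of $\R\P^3$ and
$\R\P^{n-4}$ is a homogeneous minimal Lagrangian submanifold of $\C\P^n$.
Like its factors, it has parallel second fundamental form. On its preimage,
$Q(z)\overline{Q(z')}$ has degree $0$ and eigenvalue
\[
1+\frac4{n-3},
\]
which is less than $2$ for $n\geq8$. This proves one half of Theorem
\ref{seven}.

\medskip
\paragraph{\bf The stable examples}
We prove Theorem \ref{all}. Let $L\subset\C\P^3$ be stable. By Proposition
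\ref{lift}, $\tL\times(S^1)^{n-3}$ defines a stable $L'\subset\C\P^n$, which
is locally homothetic to $L\times\R^{n-3}$. If $L'$ has parallel second
fundamental form, then $L$ is locally symmetric by the Gauss equation. The
$\SU(2)$-orbit carries a non-round Berger metric \cite{BG1}, so it yields the
homogeneous example.

For the other example we use the embedded minimal Lagrangian Klein bottle in
$S^2\times S^2$ of Castro and Urbano, who showed that it is stable
\cite{CU}. We include a check. Regard $S^2$ as the unit sphere of
$\R\times\C$, put $w=(4-\sin^2t)^{1/2}$, and consider
\[
(t,\theta)\mapsto\big((\sin t,\ e^{i\theta}\cos t),\
(\tfrac12\sin t,\ \tfrac12we^{-2i\theta})\big).
\]
This is a Lagrangian embedding of the torus modulo
$(t,\theta)\sim(\pi-t,\theta+\pi)$. The metric is $F(d\tau^2+d\theta^2)$,
with $F=5-2\sin^2t$ and $d\tau=dt/w$. The eigenfunctions $f(t)e^{ij\theta}$
satisfy
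\[
-f_{\tau\tau}+j^2f=\lambda Ff\qquad(|t|\le\pi/2),
\]
with Neumann conditions for even $j$ and Dirichlet conditions for odd $j$.
For $\lambda=1$ and $|j|=0,1,2$ we have the solutions $\sin t$, $\cos t$ and
$w$, so the surface is minimal. The first solution has one interior zero and
the others have none. For $|j|\geq3$ we have $j^2>F$. Hence $\lambda_1=1$,
which is the Einstein constant.

By Proposition \ref{lift}, the lift $L\subset\C\P^3$ is stable. After
doubling its metric, $\tL$ has scalar curvature $2G-J^2$ by O'Neill's
formula. Here $G=-(\log F)_{\tau\tau}/(2F)$ is the Gauss curvature of the
Klein bottle, and $J=\pm w\cos t/F$ is the Jacobian of either projection to
$S^2$. This expression equals $12/25$ at $t=0$ and $-4/3$ at $t=\pi/2$. So
$L'$ has non-constant scalar curvature, and Theorem \ref{all} is proved.

\section{The homogeneous Lagrangian submanifolds of $\C\P^n$ for $n\le7$}

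We prove the other half of Theorem \ref{seven} by induction on $N\le8$, the
case $N=1$ being trivial. Let $L$ be minimal, with $\tL=Kv$, and split
$V=V_1\oplus\dots\oplus V_r$ into orthogonal irreducible summands. By Lemma
\ref{unique} the centralizer of $K$ preserves $L$. So we may assume that
$K=K'\cdot T^r$, where $K'$ is semisimple and $T^r$ acts by independent
scalars on the summands. By \eqref{moment}, the component of $v$ in $V_i$ has
squared length $\dim V_i$.

\medskip
\paragraph{\bf Products}
Suppose that $\tL=\tL_1\times\tL_2$ for an invariant splitting
$V=\C^{N_1}\oplus\C^{N_2}$. Both factors are stable by induction. Consider a
non-constant product of eigenfunctions of degrees $d$ and $-d$. Its
eigenvalue is at least $2$ for $d=0$ by stability, and for $|d|=1$ by
\eqref{degone}. For $|d|\geq2$ it is at least
\[
\frac4{N_1}+\frac4{N_2}\geq\frac{16}N\geq2 .
\]
So we may assume that $L$ is not a product. Then any two summands are joined
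by a chain of summands in which consecutive ones {\em share} a simple factor
of $K'$, meaning that this factor acts non-trivially on both.

\medskip
\paragraph{\bf The possible representations}
We may also assume that $K$ lies in no conjugate of $\U(1)\cdot\SO(N)$, since
otherwise $L=\R\P^n$ by Lemma \ref{unique}. We use the bound $\dim K\geq N$
and the following {\em rank condition}. If a factor $\SU(m)$ acts on $V$ as
$k\geq1$ copies of $\C^m$ plus a trivial module, then $k\geq m$. Indeed, by
\eqref{moment} the corresponding $m\times k$ block $X$ of $v$ has $XX^*$
equal to a non-zero scalar.

Let $r=1$. Up to duality, the irreducible representations of dimension at
most $8$ which are not real are the following:
\begin{itemize}
\item the standard representations of $\SU(m)$ and $\Sp(m)$;
\item $S^3\C^2$, $S^5\C^2$, $S^7\C^2$ and $S^2\C^3$;
\item $\C^m\otimes\C^2$ for $m=3,4$, with $\SU(m)$ or $\SO(m)$ acting on
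$\C^m$.
\end{itemize}
The standard representations are transitive on the sphere. The modules
$S^5\C^2$ and $S^7\C^2$ have $\dim K<N$, and $\SU(m)\times\SU(2)$ violates
the rank condition. The orbits in $\P(S^3\C^2)$ and $\P(S^2\C^3)$ are stable.
There remain $\SO(3)\times\SU(2)$ and $\SO(4)\times\SU(2)$.

Let $r\geq2$, and suppose that a factor of rank at least $2$ is shared. Then
$K'$ is $\SU(3)$, $\SU(4)$ or $\Sp(2)$, and $V$ is $\C^m\oplus\C^{m*}$ or
$\C^m\oplus\C^m$, with $m=3$ or $4$. In the first case, which includes
$\Sp(2)$, we have $K\subset\U(1)\cdot\SO(2m)$. The second case violates the
rank condition for $\SU(m)$. Hence every shared factor is $\SU(2)$.

If $K'=\SU(2)$, then $\dim K\geq N$ gives $\sum(\dim V_i-1)\le3$. The module
$\C^2\oplus\C^2$ gives $\R\P^3$. This leaves $\C^2\oplus\C^2\oplus\C^2$ and
$S^2\C^2\oplus\C^2$.

If $K'\neq\SU(2)$, some summand carries two simple factors, and so it is
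$\C^3\otimes\C^2$ or $\C^2\otimes\C^2$. In the first case $\C^3=S^2\C^2$ by
the rank condition, and the rest of $V$ is the standard module of one of the
two factors.

In the second case both factors act non-trivially on the rest of $V$.
Otherwise \eqref{moment} would make the $2\times2$ block of $v$ a multiple of
a unitary matrix. A subgroup $\U(2)\subset K$ would be transitive on such
blocks while fixing the rest, and $L$ would be a product. So the rest of $V$
is either a second copy of $\C^2\otimes\C^2$, or the sum of the standard
modules of the two factors. The former is excluded by Lemma \ref{unique},
because $K$ would preserve the product of two copies of $\R\P^3$.

Altogether the following cases remain:
\begin{itemize}
\item[(i)] $V=W\otimes\C^2$ or $V=(W\otimes\C^2)\oplus\C^2$, with $\dim W=3$;
\item[(ii)] $V=W\otimes\C^2$, where $W=\C^4$ under $\SO(4)$, or
$W=\C^3\oplus\C$ under $\SO(3)\times\U(1)$;
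\item[(iii)] $V=S^2\C^2\oplus\C^2$, with $K'=\SU(2)$.
\end{itemize}

\medskip
\paragraph{\bf The cases which are lifts}
In (i) and (ii), $K$ contains as a normal subgroup the $\U(2)$ which acts
only on the second factor of $W\otimes\C^2$. It also contains the scalars on
the extra summand, if there is one. By \eqref{moment}, $\tL\subset\Sigma$. So
$L$ is the lift of a homogeneous minimal Lagrangian submanifold $L_0$ of
${\rm Gr}(2,3)$, ${\rm Gr}(2,3)\times\C\P^1$ or ${\rm Gr}(2,4)$. By
Proposition \ref{lift}, it suffices to show that $L_0$ is stable.

In (i), identify ${\rm Gr}(2,3)$ with ${\rm Gr}(1,3)$. Then $L_0$ has a
second homogeneous lift, in $\C\P^2$ or in $\C\P^4$, which is stable by
induction. Eigenfunctions of $L_0$ pull back to eigenfunctions of degree $0$,
so $L_0$ is stable.

In (ii), identify ${\rm Gr}(2,4)$ with the quadric of oriented planes in
$\R^6$. The group acts as $\SO(3)\times\SO(3)$ on $\R^3\oplus\R^3$, or as
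$\SO(3)\times\SO(2)$ on $\R^3\otimes\R^2$. Its principal orbits in $S^5$ are
isoparametric, with multiplicities $(2,2)$ or $(1,1)$. Their Gauss image is
an invariant minimal Lagrangian submanifold, so it equals $L_0$, by Lemma
\ref{unique} applied to its lift. Ma and Ohnita \cite{MO} proved that the
Gauss image of a homogeneous isoparametric hypersurface is stable whenever
the multiplicities differ by at most $2$. So $L_0$ is stable.

\medskip
\paragraph{\bf The computation of $\lambda_1$ in the last case}
In (iii), let $h_1,h_2,h_3$ be the Pauli matrices, and let $I_1,I_2$ be the
projections onto the two summands. Take standard orthonormal weight bases
$x_2,x_0,x_{-2}$ of $S^2\C^2$ and $y_1,y_{-1}$ of $\C^2$. The vector
\[
v=x_2+\sqrt2\,x_{-2}+\sqrt2\,y_1
\]
satisfies \eqref{moment}. Its images under $I_1$, $I_2$,
$h_3+\frac23I_1-I_2$, $h_1$, $h_2$ are orthogonal for the real inner product.
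Their squared lengths are $3$, $2$, $32/3$, $8+4\sqrt2$, $8-4\sqrt2$.

A module of degree $0$ is $E=S^k\C^2$ with $I_1=d$ and $I_2=-d$. By
conjugation we may take $d\geq0$. On $\tL$ we then have
\[
\Delta=\frac56d^2+\frac3{32}\Big(h_3+\frac53d\Big)^2
+\frac{h_1^2}{8+4\sqrt2}+\frac{h_2^2}{8-4\sqrt2}.
\]
If $d\geq2$, the first term exceeds $2$. Next, $8+4\sqrt2<14$ and
$h_1^2+h_2^2+h_3^2=k(k+2)$. For real $w$, the minimum of
$\frac3{32}(w+\frac53d)^2-\frac1{14}w^2$ is $-\frac56d^2$. Hence
$\Delta\geq k(k+2)/14$, which exceeds $2$ for $k\geq5$.

The isotropy group of $v$ contains
$({\rm diag}(i,-i),-1,-i)\in\SU(2)\times T^2$. So a fixed vector involves
only weights of $h_3$ congruent to $d$ modulo $4$. Four non-trivial modules
remain. For $(d,k)=(0,2)$ and $(1,1)$ there is one such weight, and
$\Delta=2$. For $(d,k)=(0,4)$ and $(1,3)$ the matrices of $\Delta$ are
\[
\begin{bmatrix}7/2&-\sqrt3&0\\-\sqrt3&6&-\sqrt3\\0&-\sqrt3&7/2\end{bmatrix},
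\qquad
\begin{bmatrix}5&-\sqrt6/2\\-\sqrt6/2&5/2\end{bmatrix},
\]
with eigenvalues $2,\frac72,\frac{15}2$ and $2,\frac{11}2$. Thus $L$ is
stable, and Theorem \ref{seven} is proved.

\end{document}
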